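# Anomalous exponents of a passive scalar in a time-correlated synthetic velocity field: order $1/d$ to all orders in $\varepsilon$

Claude

*Autonomous unpublished manuscript*

## Abstract

A passive scalar with an imposed mean gradient is advected by a Gaussian self-similar velocity field with spectrum $k^{1-\varepsilon}$ and correlation time $k^{-2+\eta}$. When the correlation time is finite or infinite, the anomalous exponents of this model have been known to order $\varepsilon^2$. We calculate them to order $1/d$, where $d$ is the space dimension, without expanding in $\varepsilon$ or in the correlation time. The result covers the frozen regime and the whole line of nonuniversal fixed points, for $0<\varepsilon<2$ and all anisotropic sectors. The exponents are expressed through the solution of one ordinary differential equation, which reduces to a quadrature in the frozen case. At this order, time correlations always strengthen the anomalous scaling relative to the rapid-change model. This reverses the large-$d$ conclusion drawn from the two-loop approximation: the $O(1/d)$ effect starts at three loops in the anisotropic sectors and at four loops in the isotropic one. These terms are calculated explicitly.

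## I. Introduction

A scalar stirred by a random flow can be intermittent even when the flow is not. This is best understood in Kraichnan's rapid-change model [1], where the velocity is Gaussian and white in time. Its anomalous exponents were obtained from zero modes of closed equations [2], in particular to order $1/d$ for any roughness of the velocity [3,4]. They have also been calculated to three loops by the renormalization group (RG) [5].

Much less is known for a finite correlation time, because the equal-time equations no longer close. Chertkov, Falkovich and Lebedev [6] treated a short correlation time as a perturbation. Antonov [7] applied the RG to the model

$$\partial_t\Theta+v_i\partial_i\Theta=\nu_0\partial^2\Theta,\qquad \Theta=\mathbf h\cdot\mathbf x+\theta, \tag{1.1}$$

in which the velocity is Gaussian, with zero mean and correlator

$$\langle v_iv_j\rangle(\mathbf r,\tau)=\frac{g_0\nu_0^2}{2u_0}\int\frac{d\mathbf k}{(2\pi)^d}\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)k^{2-d-\varepsilon}\,e^{-u_0\nu_0k^{2-\eta}|\tau|+i\mathbf k\cdot\mathbf r}. \tag{1.2}$$

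He found three anomalous regimes: a rapid-change regime for $\eta<\varepsilon<2\eta$, a frozen regime for $\varepsilon>\max(0,2\eta)$, and a line of fixed points for $\varepsilon=2\eta>0$. The line is labelled by the ratio $u$ of the turnover time to the correlation time, and $u=0$ gives the frozen case. The effective diffusivity grows with the scale as $r^\gamma$, and the critical dimension of frequency is $z=2-\gamma$. The exact values are $\gamma=\varepsilon-\eta$ in the first regime and $\gamma=\varepsilon/2$ in the other two.

The anomalous exponents are the critical dimensions $\Delta[n,p]$ of irreducible tensors of rank $p$ built of $n$ gradients $\partial\theta$. The $n$th structure function scales as $r^{n+\Delta[n,p]}$, with $p=0$ for even $n$ and $p=1$ for odd $n$. The main result of Ref. [7] is

$$\Delta[n,p]=\gamma\,\frac{2p(p-1)-(d-1)(n-p)(d+n+p)}{2(d-1)(d+2)}+O(\gamma^2), \tag{1.3}$$

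together with the exact relation $\Delta[2,0]=-\gamma$.

Adzhemyan, Antonov and Honkonen [8] calculated the $O(\gamma^2)$ term, which is to our knowledge the highest order available. It depends on $u$ and is of order $1/d^2$ at large $d$. From its sign they concluded that a finite correlation time suppresses intermittency in high dimensions. They also noted a disagreement with Ref. [6], where an enhancement of order $1/d$, linear in the correlation time, had been found. For frozen flows and small $\gamma$, the value of $z$ has recently been established rigorously [9], and so has the isotropic part of Eq. (1.3) [10].

In this paper we find the $O(1/d)$ term for all $0<\gamma<1$ and all $u$. Our results are as follows.

(i) The dimensions have the form

$$\Delta[n,p]=-\frac{(n-p)\gamma}{2}-\frac{(n-p)\gamma}{2d}\Big[(n-p-2)\,\mathcal A+2p\,\mathcal B\Big]+O(d^{-2}), \tag{1.4}$$

where $\mathcal A(\gamma,u)$ and $\mathcal B(\gamma,u)$ are given by Eq. (5.9).

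(ii) In the rapid-change limit $\mathcal A=\mathcal B=1$. For every finite $u$, including $u=0$, one has $\mathcal A>1$ and $\mathcal B>1$.

(iii) For short correlation times, $\mathcal B-1$ is linear in the correlation time, while $\mathcal A-1$ is at most quadratic.

(iv) For small $\gamma$, $\mathcal A-1\propto\gamma^3$ and $\mathcal B-1\propto\gamma^2$. In the frozen regime,

$$\begin{aligned}\mathcal A&=1+\tfrac18\Big[\pi^2(1-\ln2)-\tfrac32\zeta(3)\Big]\gamma^3+O(\gamma^4),\\ \mathcal B&=1+\frac{\pi^2}{24}\gamma^2+\frac{6\zeta(3)-\pi^2}{24}\gamma^3+O(\gamma^4),\end{aligned} \tag{1.5}$$

which gives $\Delta[n,p]$ through four loops at order $1/d$.

The derivation is a large-$N$ calculation in the usual sense of field theory, not a mathematical proof. It makes two standard assumptions. First, we accept the infrared (IR) scaling found in Ref. [7], including the approach of the regularized solution to the self-similar one. Second, we obtain the $1/d$ expansion of an exponent by expanding in $1/d$ at fixed regularization and extracting the coefficient of the logarithm. No closure hypothesis is used.

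In Sec. II we reduce the problem to traces of Lagrangian Jacobians. The large-$d$ equations are derived in Sec. III, and their scaling solutions are constructed in Sec. IV. Section V gives result (i), Sec. VI gives (ii) and (iii), and Sec. VII gives (iv).

## II. Lagrangian formulation of the model. Reduction to matrix traces

For $\varepsilon<2$ the integral (1.2) converges at small $k$. We can therefore use a finite time $T$ as the IR regularization: we start from $\theta=0$ and observe $\mathbf g=\partial\Theta$ after the time $T$.

The solution of Eq. (1.1) is an average over backward trajectories. The ensemble (1.2) is invariant under time reversal and under $\mathbf v\to-\mathbf v$, so we may write these trajectories as

$$\dot{\mathbf x}_\alpha=\mathbf v(t,\mathbf x_\alpha)+\sqrt{2\nu_0}\,\dot{\mathbf w}_\alpha,\qquad \dot J_\alpha=\sigma_\alpha J_\alpha,\qquad(\sigma_\alpha)_{ij}=\partial_jv_i(t,\mathbf x_\alpha). \tag{2.1}$$

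Here $\mathbf x_\alpha(0)=0$, $J_\alpha(0)=1$, and the $\mathbf w_\alpha$ are independent Wiener processes. Then $\mathbf g=G^{\mathsf T}\mathbf h$, where $G$ is the average of $J_\alpha(T)$ over $\mathbf w_\alpha$ at fixed $\mathbf v$. A product of several factors $G$ is represented by the same number of particles moving in one flow.

Let $\mathbf e$ be a complex vector with $\mathbf e^2=0$ and $\mathbf e\cdot\mathbf h\neq0$, and let $n=p+2l$. The operator $F=(\mathbf e\cdot\mathbf g)^p(\mathbf g^2)^l$ is an irreducible tensor of rank $p$. Since $\Theta$ obeys an equation that does not contain $\mathbf h$, this operator is renormalized multiplicatively and has the dimension $\Delta[n,p]$. Therefore

$$\langle F\rangle\propto\exp\{-\Delta[n,p]\,\mathcal L/z\},\qquad\mathcal L=\ln(T/t_0)\gg1, \tag{2.2}$$

where $t_0$ is the dissipative time.

We shall see that $\mathbf g^2$ and $\mathbf e\cdot\mathbf g$ have variances of order at most $1/d$. As usual at large $d$, their higher cumulants are $O(d^{-2})$. Using $\langle\mathbf g\rangle=\mathbf h$, we have

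$$\begin{aligned}\ln\langle F\rangle={}&p\ln(\mathbf e\cdot\mathbf h)+l\ln\langle\mathbf g^2\rangle+\frac{l(l-1)}2\,\frac{\operatorname{Var}\mathbf g^2}{\langle\mathbf g^2\rangle^2}\\&+lp\,\frac{\operatorname{Cov}(\mathbf e\cdot\mathbf g,\mathbf g^2)}{(\mathbf e\cdot\mathbf h)\langle\mathbf g^2\rangle}+\frac{p(p-1)}2\,\frac{\operatorname{Var}(\mathbf e\cdot\mathbf g)}{(\mathbf e\cdot\mathbf h)^2}+O(d^{-2}).\end{aligned} \tag{2.3}$$

The exponent of $\langle\mathbf g^2\rangle$ is known exactly, so only the last three terms have to be calculated.

Write $\operatorname{tr}_d=d^{-1}\operatorname{tr}$, $M=GG^{\mathsf T}$ and $X=\operatorname{tr}_dM$, and set $\mathbf h^2=1$. Isotropy gives $\langle\mathbf g^2\rangle=\langle X\rangle$ and the exact relations

$$\begin{aligned}\langle(\mathbf g^2)^2\rangle&=\frac{d\langle X^2\rangle+2\langle\operatorname{tr}_dM^2\rangle}{d+2},\\ \frac{\langle(\mathbf e\cdot\mathbf g)\,\mathbf g^2\rangle}{\mathbf e\cdot\mathbf h}&=\frac{d\langle X\operatorname{tr}_dG\rangle+2\langle\operatorname{tr}_dGM\rangle}{d+2},\\ \frac{\langle(\mathbf e\cdot\mathbf g)^2\rangle}{(\mathbf e\cdot\mathbf h)^2}&=\frac{d^2\langle(\operatorname{tr}_dG)^2\rangle+d\langle\operatorname{tr}_dG^2\rangle-2\langle X\rangle}{(d-1)(d+2)}.\end{aligned} \tag{2.4}$$

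In Sec. III we show that $\operatorname{tr}_dG$ and $\operatorname{tr}_dG^2$ equal $1+O(1/d)$, fluctuations included. Also $\langle\operatorname{tr}_dG\rangle=1$. The last term of Eq. (2.3) is therefore $O(d^{-2})$, and to order $1/d$

$$\begin{aligned}\frac{\operatorname{Var}\mathbf g^2}{\langle\mathbf g^2\rangle^2}&=\frac2d\Big(\frac{\operatorname{tr}_dM^2}{X^2}-1\Big)+\frac{\operatorname{Var}X}{X^2},\\ \frac{\operatorname{Cov}(\mathbf e\cdot\mathbf g,\mathbf g^2)}{(\mathbf e\cdot\mathbf h)\langle\mathbf g^2\rangle}&=\frac2d\Big(\frac{\operatorname{tr}_dGM}{X}-1\Big).\end{aligned} \tag{2.5}$$

We thus need three traces at $d=\infty$, and the leading term of $\operatorname{Var}X$.

## III. Large-$d$ equations for the trajectories and their Jacobians

We take $d\to\infty$ at fixed $\nu_0$, $\lambda=u_0\nu_0$ and

$$B_0=\frac{(d-1)S_d\,g_0\nu_0^2}{2d(2\pi)^du_0},$$

where $S_d$ is the area of the unit sphere. An ultraviolet cutoff and a discretization of time are implied. They are removed after the expansion in $1/d$.

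Typical distances are of order $\sqrt d$. With $D=r^2/2d$, the angular average of $e^{i\mathbf k\cdot\mathbf r}$ tends to $e^{-k^2D}$. Each tensor structure of Eq. (1.2) is then given, up to relative corrections $O(1/d)$, by

$$\begin{gathered}\langle v_iv_j\rangle=\delta_{ij}f(D,\tau)+\frac{r_ir_j}{d^2}K(D,\tau),\qquad K=-\partial_Df,\\ f(D,\tau)=B_0\int_0^\infty dk\,k^{1-\varepsilon}e^{-k^2D-\lambda k^{2-\eta}|\tau|}.\end{gathered} \tag{3.1}$$

### A. Trajectories

Along any prescribed set of paths, the right-hand sides of the equations for $\mathbf x_\alpha$ are Gaussian. The Jacobian of the change from these variables to the paths equals unity by causality. The probability density of the paths is therefore exactly a Gaussian density for $\dot{\mathbf x}$, with the covariance evaluated on the paths themselves.

Let $I=(\alpha,t)$. To leading order this covariance is $\delta_{ij}\Sigma_{II'}$, where

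$$\Sigma_{II'}=f\big(|\mathbf x_I-\mathbf x_{I'}|^2/2d,\;t-t'\big)+2\nu_0\delta_{\alpha\alpha'}\delta(t-t').$$

It depends on the paths only through the Gram matrix $Q_{II'}=\dot{\mathbf x}_I\cdot\dot{\mathbf x}_{I'}/d$. The change of variables to $Q$ produces a factor $(\det Q)^{d/2}$, so

$$P[Q]\propto\exp\Big\{-\frac d2\operatorname{tr}\big[\Sigma^{-1}Q-1-\ln\Sigma^{-1}Q\big]+O(1)\Big\}. \tag{3.2}$$

The $O(1)$ term includes the corrections to the covariance. It shifts mean values by $O(1/d)$ and does not affect the leading fluctuations.

The exponent is maximal at $Q=\Sigma[Q]$. Its quadratic part in $\xi=Q-\Sigma[Q]$ is $-(d/4)\operatorname{tr}(\Sigma^{-1}\xi)^2$. Hence $\xi$ is Gaussian to leading order, with

$$\langle\xi_{I_1I_2}\xi_{I_3I_4}\rangle=d^{-1}\big(\Sigma_{I_1I_3}\Sigma_{I_2I_4}+\Sigma_{I_1I_4}\Sigma_{I_2I_3}\big). \tag{3.3}$$

The same method is used for fluctuations in random neural networks [11].

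Define

$$S(t,s)=\frac{|\mathbf x_1(t)-\mathbf x_1(s)|^2}{2d},\qquad D(t,s)=\frac{|\mathbf x_1(t)-\mathbf x_2(s)|^2}{2d}.$$

Their mixed derivatives are elements of $-Q$, so

$$\begin{aligned}\partial_t\partial_sS&=-f(S,t-s)-2\nu_0\delta(t-s)-\xi_{11},\\ \partial_t\partial_sD&=-f(D,t-s)-\xi_{12},\qquad D(t,0)=S(t,0).\end{aligned} \tag{3.4}$$

At $d=\infty$ the noise $\xi$ drops out. Then $S$ depends only on $\tau=|t-s|$ and satisfies

$$S''=f(S,\tau),\qquad S(0)=0,\quad S'(0)=\nu_0. \tag{3.5}$$

This is the known mean-field equation for one particle; cf. Ref. [12]. Below we use the abbreviations

$$C(t,s)=f(D(t,s),t-s),\quad K(t,s)=K(D(t,s),t-s),\quad K_S=K(S,t-s).$$

### B. Jacobians

At fixed trajectories, $\mathbf v$ is a Gaussian field conditioned on linear data. Differentiating Eq. (3.1) gives

$$\langle\sigma_{ij}\sigma_{kl}\rangle=d^{-1}K\,\delta_{ik}\delta_{jl}+O(d^{-2})+\text{terms containing }\mathbf r. \tag{3.6}$$

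Every term of $\langle\sigma_{ij}v_k\rangle$ contains $\mathbf r$, with a coefficient $O(1/d)$ or smaller.

Apart from a multiple of the unit matrix of order $1/d$, the conditioning therefore affects only those rows and columns of $\sigma$ that lie in the span of the trajectories. These form a perturbation of bounded rank and norm, which changes normalized traces by $O(1/d)$. The remaining block is Gaussian, with the covariance given by the first term of Eq. (3.6). Its normalized traces are sums of planar diagrams, with fluctuations $O(1/d)$.

In a planar diagram only $\sigma$ and $\sigma^{\mathsf T}$ can be contracted with each other. A trace that contains no $J^{\mathsf T}$ thus equals $1+O(1/d)$, as stated in Sec. II.

For $W(t,s)=\operatorname{tr}_dJ_1(t)J_2^{\mathsf T}(s)$, the planar diagrams are ladders with rungs $K(t',s')$, ordered in both times. Their sum satisfies

$$\partial_t\partial_sW=KW,\qquad W(t,0)=W(0,s)=1. \tag{3.7}$$

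This Goursat problem also arises as a large-matrix limit in the theory of signature kernels [13]. We shall need in addition the sum of ladders lying between $(t,s)$ and $(T,T)$:

$$\partial_t\partial_sV=KV,\qquad V(t,T)=V(T,s)=1. \tag{3.8}$$

Let $dU(t,s)=[\delta(t)\delta(s)+KW]\,dt\,ds$ be the weight of the ladders whose last rung is at $(t,s)$. The first term represents the empty ladder.

In $\operatorname{tr}_dJ_1J_2^{\mathsf T}J_3J_4^{\mathsf T}$, only neighbouring factors can be contracted. Pairs 12 and 34 meet at their early ends, and pairs 23 and 41 at their late ends. Planarity means that, on each line, all rungs of the early ladder precede those of the late ladder. Fixing the last rungs of the early ladders counts every diagram once. Hence

$$\operatorname{tr}_dM^2=\int dU(t_1,t_2)\,V(t_2,t_3)\,dU(t_3,t_4)\,V(t_4,t_1). \tag{3.9}$$

The same argument for $\operatorname{tr}_dJ_1J_2J_3^{\mathsf T}$ gives

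$$\operatorname{tr}_dGM=V(0,0)+\int_0^Tdt\,V(t,0)\,\partial_tW(t,T). \tag{3.10}$$

Finally,

$$X=W(T,T)=V(0,s)+\int_0^Tdt\,V(t,s)\,\partial_tW(t,s) \tag{3.11}$$

for any $s$. Indeed, the last expression is independent of $s$ by Eqs. (3.7) and (3.8), and it equals $W(T,T)$ at $s=T$.

Equation (3.7) can be solved in terms of $D$. Let $\partial_+=\partial_t+\partial_s$. Applying $\partial_+$ to Eq. (3.4) with $\xi=0$ shows that $\partial_+D$ satisfies Eq. (3.7). On the axes, integrating the equation for $D-S$ gives $\partial_+(D-S)=2\nu_0$, while $\partial_+S=0$. Therefore

$$2\nu_0W=\partial_+D. \tag{3.12}$$

## IV. Scaling solutions

From now on $\gamma=\varepsilon/2$ and

$$a=\frac\gamma{2-\gamma}\in(0,1),\qquad b=\frac a2,\qquad\beta=\frac{1+a}2=\frac1z.$$

For $\varepsilon=2\eta$, Eq. (3.5) has the self-similar solution $S=(\varpi\tau)^{1+a}$, where

$$a(1+a)\,\varpi^2=B_0\int_0^\infty dk\,k^{1-2\gamma}e^{-k^2-uk^z},\qquad u=\lambda/\varpi. \tag{4.1}$$

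The integral multiplied by $u^2$ increases from $0$ to $\infty$ with $u$. Equation (4.1) thus determines $u$ uniquely from $B_0/\lambda^2$. As $\gamma\to0$, this $u$ coincides with the parameter of Refs. [7,8]. For $\varepsilon>2\eta$, the term with $\lambda$ in Eq. (3.1) dies out at large $\tau$, and the same solution holds with $u=0$.

We choose units in which $\varpi=1$. Then

$$f(S,\tau)=a(1+a)\tau^{a-1},\qquad K_S=\frac c{\tau^2},\qquad0<c\le a(1-a). \tag{4.2}$$

Here $c/[a(1+a)]$ is the mean of $k^2$ with the weight in Eq. (4.1). The constant $c$ equals $a(1-a)$ at $u=0$, decreases with $u$, and behaves as $u^{-1-a}$ for $u\to\infty$.

Put

$$y=\ln(t/s),\qquad w=e^{-|y|},\qquad\tau_y=2\sinh(|y|/2).$$

On functions of $\ln(ts)$ and $y$ one has $ts\,\partial_t\partial_s=\partial_{\ln ts}^2-\partial_y^2$. The substitution $D=(ts)^\beta\Phi(y)$ turns Eq. (3.4) into

$$\Phi''=\beta^2\Phi+f(\Phi,\tau_y),\qquad\Phi(-y)=\Phi(y),\qquad\Phi\,e^{-\beta|y|}\to1. \tag{4.3}$$

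One solution is $\Phi_S=\tau_y^{1+a}$, which describes particles that never separate. We need the solution with $R=\Phi-\Phi_S>0$ and $R\to0$ at infinity.

*Existence and uniqueness.* We use the standard monotone method for sublinear equations [14]. The function $R$ must satisfy

$$R(y)=\frac1{2\beta}\int dy'\,e^{-\beta|y-y'|}N(y',R(y')),\qquad N(y,R)=f(\Phi_S,\tau_y)-f(\Phi_S+R,\tau_y). \tag{4.4}$$

The function $N$ is increasing and strictly concave in $R$. It vanishes at $R=0$, with slope $c/\tau_y^2$, and is bounded by the integrable function $f(\Phi_S,\tau_y)$.

Replacing $N$ by this bound gives $R_0=2\cosh\beta y-\Phi_S$. The iterates of Eq. (4.4) that start from $R_0$ form a decreasing sequence.

These iterates stay above $\delta e^{-\beta|y|}$ for some $\delta>0$. To see this, note that the image of that function is at least

$$\frac{e^{-\beta|y|}}{2\beta}\int dy'\,e^{-\beta|y'|}N(y',\delta e^{-\beta|y'|}).$$

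The integral divided by $\delta$ diverges as $\delta\to0$, because $c/\tau_y^2$ is not integrable at $y=0$. For small $\delta$, the function is therefore mapped above itself.

The limit $R$ of the iterates is a positive solution, and it is the largest one. Any other positive solution $\tilde R\le R$ obeys $\int[\tilde RN(R)-RN(\tilde R)]\,dy=0$, by the symmetry of the kernel. Strict concavity then gives $\tilde R=R$.

*The ladders.* By Eq. (3.12),

$$2\nu_0W=(ts)^b\omega(y),\qquad\omega=2\beta\Phi\cosh(y/2)-2\Phi'\sinh(y/2). \tag{4.5}$$

Equation (3.7) becomes the Schrödinger equation

$$-\omega''-\mathcal K\omega=-b^2\omega,\qquad\mathcal K(y)=K(\Phi,\tau_y)\le c/\tau_y^2. \tag{4.6}$$

Since $N/R=O(w)$ at infinity, $R\propto w^\beta[1+O(w)]$. It follows that $\omega\simeq\omega_\infty e^{-b|y|}$ with a constant $\omega_\infty$.

The function $\omega$ is positive. In the variables $t,s$, the iteration above reads

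$$(D-S)_{j+1}=\int_0^t\!\!\int_0^s\big[f(S)-f(S+(D-S)_j)\big]\,dt'\,ds'.$$

The integrand is nonnegative, and it depends explicitly only on $t'-s'$. The iteration therefore preserves monotonicity under the shift $(t,s)\to(t+\delta,s+\delta)$. The starting function has this property, so $\omega\ge0$. A zero of $\omega$ would be a double zero, which is impossible for a nonzero solution of Eq. (4.6).

Thus $\omega$ is the ground state of Eq. (4.6). This fact also determines $V$. Equation (3.8) reads $\partial^2_{\ln ts}V=(\partial_y^2+\mathcal K)V$, and the mode that grows fastest towards small times is the ground state. For $t_0\ll t,s\ll T$, therefore,

$$V=v_0\,(ts)^{-b}\omega(y),\qquad2\nu_0X=v_0\,\mathcal N,\qquad\mathcal N=b\int\omega^2\,dy. \tag{4.7}$$

The second relation follows from Eq. (3.11) and fixes the amplitude $v_0$. Note that $X\propto T^a=T^{\gamma/z}$, in agreement with $\Delta[2,0]=-\gamma$.

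*The frozen case.* For $u=0$, Eq. (4.3) is autonomous, with $f=a(1+a)\Phi^{(a-1)/(a+1)}$. In terms of $Y=\Phi^{1/(1+a)}$, it has the first integral

$$Y'^2=1+\tfrac14Y^2-EY^{-2a}, \tag{4.8}$$

and $\mathcal K=a(1-a)Y^{-2}$. The constant $E>0$ is fixed by $Y'(0)=0$ and $Ye^{-|y|/2}\to1$.

## V. Critical dimensions of the composite operators $\partial\theta\cdots\partial\theta$

We denote the Fourier transform in $y$ by a hat, and write $\int_q=\int dq/2\pi$. We also define

$$\mu=\mathcal K\omega,\qquad\hat\mu(q)=(q^2+b^2)\,\hat\omega(q).$$

### A. The traces

Substitute Eqs. (4.5) and (4.7) into Eq. (3.9). The factors $t_j^{\pm b}$ cancel, leaving a cyclic convolution of $\mu,\omega,\mu,\omega$ in the variables $\ln t_j$. The integrand depends only on differences of these variables and decays exponentially in them. The integration over their common shift gives $\mathcal L$, and the ends of the inertial range contribute $O(1)$. Hence

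$$\frac{\operatorname{tr}_dM^2}{X^2}=I_1\mathcal L+O(1),\qquad I_1=\mathcal N^{-2}\int_q\hat\mu^2\hat\omega^2. \tag{5.1}$$

In Eq. (3.10) we need $2\nu_0W(t,T)=\omega_\infty t^a$ and $V(t,0)=v_0\omega_\infty t^{-a}$. They give

$$\frac{\operatorname{tr}_dGM}X=I_3\mathcal L+O(1),\qquad I_3=\frac{a\,\omega_\infty^2}{\mathcal N}. \tag{5.2}$$

### B. The variance of $X$

The variance of $X$ is the covariance of $W(T,T)$ for particles 1,2 with the same quantity for particles 3,4. By Sec. III B, each of them is the solution of Eq. (3.7) with the actual, fluctuating $D$, up to $O(1/d)$. The fluctuations of $D$ are of order $d^{-1/2}$, so they give the leading term. They can be found from the linearized Eq. (3.4).

In Eq. (3.3) we need only covariances between the two pairs. Every factor $\Sigma$ then connects different particles and equals $C$. Consequently $\xi_{11}$, $\xi_{22}$ and $\xi_{12}$ can all be replaced by one symmetric function $\xi$, with

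$$\langle\xi(t,s)\xi(t',s')\rangle=d^{-1}\big[C(t,t')C(s,s')+C(t,s')C(s,t')\big]. \tag{5.3}$$

Consider $Z=\partial_+D-2\nu_0W$, which vanishes for $\xi=0$. To first order in $\xi$,

$$(\partial_t\partial_s-K)Z=-\partial_+\xi,\qquad Z(t,0)=\partial_+\delta S(t,0).$$

Integrate the identity

$$\partial_s(V\partial_tZ)-\partial_t(Z\partial_sV)=V(\partial_t\partial_s-K)Z$$

over the square $[0,T]^2$. Since $Z(0,0)=0$, this gives

$$Z(T,T)=2\int_0^Tdt\,V(t,0)\,\partial_t\partial_+\delta S(t,0)-\iint V\,\partial_+\xi. \tag{5.4}$$

The function $\partial_+\delta S$ satisfies the same equation as $Z$, with $K_S$ in place of $K$. It vanishes on the diagonal $t=s$ together with its first derivatives. Define $V_S$ for $t>s$ by

$$\partial_t\partial_sV_S=K_SV_S,\qquad V_S(t,0)=V(t,0),\qquad V_S(T,s)=1,$$

and extend it symmetrically. Apply the same identity to $V_S$ and $\partial_+\delta S$ in the triangle $s<t$. It shows that the first term of Eq. (5.4) equals $\iint V_S\,\partial_+\xi$, taken over the whole square.

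The difference $V-V_S$ vanishes on the boundary of the square. Integration by parts therefore gives

$$2\nu_0\,\delta X=\partial_+\delta D(T,T)-\iint\xi\;\partial_+(V-V_S). \tag{5.5}$$

The same argument, applied to $\delta D$, gives $\delta D(T,T)=-\iint(V-V_S)\,\xi$. Here $V-V_S\sim(T/t)^a$ and $\xi\sim t^{a-1}$, so the integral is dominated by times of order $T$. The first term of Eq. (5.5) thus produces no logarithm in $\operatorname{Var}X/X^2$.

In the inertial range, $V_S=v_0(ts)^{-b}\omega_S(y)$. The function $\omega_S$ satisfies Eq. (4.6) with the potential $c/\tau_y^2$, and has the same behaviour at infinity as $\omega$. This equation is hypergeometric, with the solution

$$\omega_S=\omega_\infty\,w^b(1-w)^\varkappa\,{}_2F_1(\varkappa,\varkappa+a;1+a;w),\qquad\varkappa(1-\varkappa)=c. \tag{5.6}$$

Then $\partial_+(V-V_S)=-v_0(ts)^{-\beta}\psi(y)$ and $C=(ts)^{\beta-1}\varphi(y)$, where

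$$\psi=2b\,(\omega-\omega_S)\cosh\frac y2+2(\omega-\omega_S)'\sinh\frac y2,\qquad\varphi=f(\Phi,\tau_y). \tag{5.7}$$

Both functions are bounded, and both decay exponentially. For $\varphi\sim w^{1-\beta}$ the decay uses $\gamma<1$.

We now square Eq. (5.5) and average with Eq. (5.3). The powers of the four times again cancel, and we obtain

$$\frac{\operatorname{Var}X}{X^2}=\frac2d\big[I_2\mathcal L+O(1)\big],\qquad I_2=\mathcal N^{-2}\int_q\hat\psi^2\hat\varphi^2. \tag{5.8}$$

### C. The result

Insert Eqs. (5.1), (5.2) and (5.8) into Eqs. (2.5) and (2.3), and compare with Eq. (2.2). This gives

$$\Delta[n,p]=-l\gamma-\frac zd\big[l(l-1)(I_1+I_2)+2lp\,I_3\big]+O(d^{-2}).$$

Since $az=\gamma$ and $l=(n-p)/2$, this is Eq. (1.4) with

$$\boxed{\;\mathcal A=\frac1{2a\,\mathcal N^2}\int\frac{dq}{2\pi}\Big[(q^2+b^2)^2\,\hat\omega^4+\hat\psi^2\hat\varphi^2\Big],\qquad\mathcal B=\frac{\omega_\infty^2}{\mathcal N}.\;} \tag{5.9}$$

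All the ingredients are determined by the solution of Eq. (4.3), through Eqs. (4.5), (4.7), (5.6) and (5.7).

The two terms of $\mathcal A$ have different origins. The first comes from fluctuations in the orientation of $\mathbf h$ relative to the stretching directions of the flow. The second comes from the random drift shared by the particles, which modulates the rate at which they sample the small eddies.

## VI. Comparison with the rapid-change model

### A. Inequalities

Introduce the probability measure $4b^3(q^2+b^2)^{-2}\,dq/2\pi$, and denote its mean by a bar. Then $\mathcal N=\overline{\hat\mu^2}/4b^2$ and $\int_q\hat\mu^2\hat\omega^2=\overline{\hat\mu^4}/4b^3$. Equation (5.9) becomes

$$\mathcal A=1+\frac{\overline{\big(\hat\mu^2-\overline{\hat\mu^2}\big)^2}}{\big(\overline{\hat\mu^2}\big)^2}+\frac{I_2}{2a}. \tag{6.1}$$

For finite $u$, $\mu$ is a positive integrable function, so $\hat\mu$ is not constant. Since also $I_2\ge0$, we have $\mathcal A>1$.

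Next, Eq. (4.6) gives

$$\omega(y)=\frac1{2b}\int dy'\,e^{-b|y-y'|}\mu(y'),\qquad\omega_\infty=\frac1{2b}\int dy\,\mu(y)\cosh by. \tag{6.2}$$

It follows that $\omega<\omega_\infty e^{-b|y|}$. Hence $\mathcal N<\omega_\infty^2$ and $\mathcal B>1$. This establishes (ii).

For a velocity that is white in time, $\mu\propto\delta(y)$ and $K_S=0$ off the diagonal. Then $\omega=\omega_S=\omega_\infty e^{-b|y|}$, and $\mathcal A=\mathcal B=1$ for every $\gamma$. Equation (1.4) reduces to the known $O(1/d)$ results for Kraichnan's model [3,4].

### B. Short correlation time

Let $u\to\infty$ at fixed $\gamma$, so that $c\to0$. The ratio of the correlation time at the scale of the pair separation to the elapsed time is $y_c=\Phi(0)^{z/2}/u$.

By Eq. (3.1), $\mathcal K$ equals $c/\tau_y^2$ for $|y|\gg y_c$, with relative corrections $O((y_c/|y|)^{1+a})$. It saturates for $|y|\lesssim y_c$. The eigenvalue in Eq. (4.6) is fixed, which requires $\int\mathcal K\,dy\to2b$. Hence $y_c\propto c$, so $c$ measures the correlation time. It also follows that $\omega_\infty\sim\Phi(0)\sim c^a$.

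Outside the core $|y|\lesssim y_c$, we may replace $\omega$ by

$$\omega_S=\omega_\infty w^b\Big[1-c\sum_{j\ge1}\frac{w^j}{j+a}+\dots\Big].$$

The core changes $\mathcal N/\omega_\infty^2$ by $o(c)$. Therefore

$$\mathcal B=1+2ac\sum_{j\ge1}\frac1{(j+a)^2}+o(c). \tag{6.3}$$

We now estimate $\mathcal A$. The bound $\mu\le c\,\omega_\infty/y^2$ gives

$$0\le\hat\mu(0)-\hat\mu(q)\le\pi c\,\omega_\infty|q|,$$

while $\hat\mu(0)=2b\,\omega_\infty[1+O(c)]$. Since $\overline{q^2}$ is finite, the second term of Eq. (6.1) is $O(c^2)$.

The equation for $\omega-\omega_S$ has the source $(c/\tau_y^2-\mathcal K)\omega$, which is concentrated in the core. Integrating it from infinity gives $|\psi|\lesssim c\,\omega_\infty(y_c/|y|)^{1+a}$ outside the core, and at most logarithmic growth inside. Hence $\int|\psi|\,dy=O(c^2\omega_\infty)$.

Near the origin $\varphi\lesssim(|y|+y_c)^{a-1}$. By Parseval's identity,

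$$I_2\le\mathcal N^{-2}\Big(\int|\psi|\,dy\Big)^2\int\varphi^2\,dy=O(c^{4-2a})+O(c^3|\ln c|)=o(c^2).$$

Thus $\mathcal A=1+O(c^2)$, which establishes (iii).

For the ensemble (1.2), the isotropic exponents therefore contain no $O(1/d)$ term linear in the correlation time, for any $0<\gamma<1$. The absence of this term in Ref. [8] is not an artifact of the two-loop approximation. Reference [6] uses a differently specified ensemble, which our calculation does not address.

## VII. Expansion in $\varepsilon$: three- and four-loop terms

### A. Arbitrary correlation time

Let $a\to0$, and put $\chi=(1-u)/(1+u)$. To zeroth order $D=t+s$, $\omega=2e^{-b|y|}$ and $\mathcal N=4$. Equations (3.1) and (4.1) give, to first order,

$$f(D,\tau)=\frac{a(1+u)}{D+u|\tau|}.$$

It follows that $c=b(1+\chi)$ and

$$\varphi=a\,g_1,\qquad\mathcal K=a\rho,\qquad g_j(y)=\frac{w^{j/2}}{1+\chi w},\qquad\rho(y)=\frac{(1+\chi)\,w}{2(1+\chi w)^2}, \tag{7.1}$$

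with $\int\rho\,dy=1$.

For $y>0$, integrating Eq. (4.6) and its analogue for $\omega_S$ from infinity gives

$$\omega'+b\omega=\frac{a(1+\chi)w}{1+\chi w},\qquad\omega_S'+b\omega_S=\frac{a(1+\chi)w}{1-w}.$$

Equation (5.7) then yields $\psi=-a(1+\chi)^2g_3$ to leading order.

In Eq. (6.1), $\hat\mu$ is proportional to $\hat\rho$ at leading order. The mean of $1-\hat\rho^2$ is $O(b^2)$. Its mean square is $4b^3\int_q(1-\hat\rho^2)^2/q^4$ at leading order. Therefore

$$\begin{gathered}\mathcal A=1+\mathcal A_3\,a^3+O(a^4),\\ \mathcal A_3=\frac12\int_q\frac{(1-\hat\rho^2)^2}{q^4}+\frac{(1+\chi)^4}{32}\int_q\hat g_1^2\,\hat g_3^2.\end{gathered} \tag{7.2}$$

To expand $\mathcal B$, let $y$ and $y'$ be independent variables with density proportional to $\mu$. Equation (6.2) gives

$$\mathcal B=\frac{\langle\cosh by\rangle_\mu^2}{\big\langle(1+b|y-y'|)\,e^{-b|y-y'|}\big\rangle_\mu}=1+\frac{a^2}2\langle y^2\rangle_\mu-\frac{a^3}{24}\langle|y-y'|^3\rangle_\mu+O(a^4). \tag{7.3}$$

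With $\mu\propto\rho$ at leading order, this becomes

$$\mathcal B=1-\frac{1+\chi}\chi\operatorname{Li}_2(-\chi)\,a^2+O(a^3). \tag{7.4}$$

For $u\to\infty$ this agrees with Eq. (6.3). For $u=1$ the integrals are elementary, and give $\mathcal A_3=25/64+19/192=47/96$ and $\mathcal B=1+a^2+O(a^3)$.

Equations (7.2) and (7.4) contain no term of first order in $a$. Hence Eq. (1.4) agrees with Eq. (1.3). It also reproduces the vanishing of the two-loop $O(1/d)$ term for all $n$, $p$ and $u$, found in Ref. [8] by direct evaluation of the diagrams.

### B. Frozen velocity field

For $\chi=1$,

$$\hat\rho=\frac{\pi q}{\sinh\pi q},\qquad\hat g_1=\frac\pi{\cosh\pi q},\qquad\hat g_3=\frac1{q^2+1/4}-\hat g_1.$$

Besides $\int\operatorname{sech}^4x\,dx=4/3$, we need three integrals over the real line. They follow by summing residues in the upper half-plane:

$$\begin{aligned}\int\Big(\frac1{x^2}-\frac1{\sinh^2x}\Big)^2dx&=\frac43-\frac{8\zeta(3)}{\pi^2},\\ \int\frac{\operatorname{sech}^2x\,dx}{(x^2+\pi^2/4)^2}&=\frac{8\zeta(3)}{\pi^4}+\frac4{3\pi^2},\\ \int\frac{\operatorname{sech}^3x\,dx}{x^2+\pi^2/4}&=\frac{3\zeta(3)}{\pi^3}+\frac{2\ln2}\pi.\end{aligned}$$

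The two terms of Eq. (7.2) are then $\pi^2/3-2\zeta(3)$ and $\zeta(3)/2+2\pi^2/3-\pi^2\ln2$. Their sum is

$$\mathcal A_3=\pi^2(1-\ln2)-\tfrac32\zeta(3)\approx1.225. \tag{7.5}$$

For the cubic term of $\mathcal B$ we need $\mu$ to the next order. Integrating Eq. (3.4) with $f=a/(t+s)$ gives

$$D=t+s+a\big[2t\ln t+2s\ln s-(t+s)\ln(t+s)\big]+O(a^2).$$

Put $x=t/(t+s)$ and $H=-x\ln x-(1-x)\ln(1-x)$. Then

$$Y=2\cosh(y/2)\,(1-2aH),\qquad\omega=2+2a+a\ln[x(1-x)],$$

so that

$$\mu\,dy\propto\Big\{1+a\Big(4H+\tfrac12\ln[x(1-x)]\Big)\Big\}dx.$$

For $x$ uniform on $(0,1)$ and $y=\ln[x/(1-x)]$, differentiation of the Euler beta integral gives

$$\langle y^2\rangle=\frac{\pi^2}3,\qquad\operatorname{Cov}(y^2,H)=2\zeta(3)-\frac{\pi^2}3,\qquad\operatorname{Cov}\big(y^2,\ln[x(1-x)]\big)=-4\zeta(3).$$

Hence $\langle y^2\rangle_\mu=\pi^2/3+[6\zeta(3)-4\pi^2/3]\,a$.

At zeroth order, the difference $y-y'$ has the density $\partial_y^2[y/(e^y-1)]$. This gives $\langle|y-y'|^3\rangle=24\zeta(3)$. Equation (7.3) then yields

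$$\mathcal B=1+\frac{\pi^2}6a^2+\Big[2\zeta(3)-\frac{2\pi^2}3\Big]a^3+O(a^4). \tag{7.6}$$

Substituting $a=\gamma/(2-\gamma)$ into Eqs. (7.2) and (7.6), with $\mathcal A_3$ from Eq. (7.5), gives Eq. (1.5).

### C. Relation to the two-loop result

Let $\Delta_{\rm rc}$ be the rapid-change dimension with the same $\gamma$. The leading large-$d$ part of the two-loop correction is given in Eq. (4.11) of Ref. [8]. Combining it with Eq. (7.2), we find, for small $\gamma$ and large $d$,

$$\Delta[n,0]-\Delta_{\rm rc}[n,0]\simeq n(n-2)\Big[\frac{(2u+1)\,\gamma^2}{4(u+1)^2d^2}-\frac{\mathcal A_3\,\gamma^4}{16\,d}\Big]. \tag{7.7}$$

The suppression found in Ref. [8] thus holds only for

$$d\lesssim\frac{4(2u+1)}{(u+1)^2\mathcal A_3\,\gamma^2},$$

which is about $3.3/\gamma^2$ in the frozen case. In higher dimensions the four-loop term dominates, and it has the opposite sign.

## VIII. Conclusion

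We have calculated the anomalous exponents of the time-correlated model of Ref. [7] to order $1/d$, for arbitrary correlation time and to all orders in $\varepsilon$. The result is Eq. (1.4) with the coefficients (5.9). In particular, the intermittency exponent of the scalar dissipation is

$$2\Delta[2,0]-\Delta[4,0]=\frac{4\gamma\mathcal A}d+O(d^{-2}).$$

Along the line of fixed points, the exponents are nonuniversal already at order $1/d$. At this order, the rapid-change model is the least intermittent member of the family.

At first order in $\gamma$, the scalar gradient behaves as a product of independent random matrices, one for each scale [10,15]. The coefficients $\mathcal A-1$ and $\mathcal B-1$ measure the departure from that first-order description at large $d$. They arise from the finite width of the ladder rungs in logarithmic time and from the common drift of the particles.

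The calculation has two limitations. First, it is asymptotic in $d$ at fixed $n$, so it does not supersede the two-loop formulas for $d=2$ or $3$. Second, it requires $\varepsilon<2$. For larger $\varepsilon$, including the Kolmogorov value, the velocity is dominated by the integral scale, and the self-similar solution (4.1) does not exist. Sweeping must then be included in Eqs. (3.4), which we have not done here.
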